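\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\od}{\overset{d}{=}}
\newcommand{\dod}{\overset{d}{\to}}
\newcommand{\tp}{\overset{P}{\to}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On short proofs of the limit theorems for absorption times
of death Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_n$ be the number of steps in which a Markov chain descends from $n$
to $1$, when its decrement in state $j$ is distributed as a fixed random
variable $\xi$ conditioned on $\xi<j$. Iksanov and M\"ohle showed that, if
the tail of $\xi$ is regularly varying with index $-\alpha\in(-1,0)$, then
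$\mmp\{\xi\geq n\}X_n$ converges in law to the exponential integral of a
subordinator.

We prove this theorem, with convergence of all moments, from a maximum
principle and one Riemann sum. No renewal theory, Tauberian theorem,
coupling or convergence of processes is needed.

The same argument gives their weak law of large numbers, from which we deduce
their stable limit theorems. For stable index one the centering has to be
corrected, and we supply the correction.
\end{abstract}

\section{Introduction and main results}\label{intro}

Let $\{Z_k:k\geq 0\}$ be a Markov chain on $\mn:=\{1,2,\ldots\}$ which
decreases strictly until it is absorbed in $1$. Write $X_n$ for the number of
steps before absorption and $I_n$ for the first decrement, both under
$Z_0=n$. Conditioning on the first step gives $X_1=0$ and
\begin{equation}\label{basic}
   X_n\ \od\ 1+X_{n-I_n},\qquad n\geq 2,
\end{equation}
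with $I_n$ independent of $X_1,\ldots,X_{n-1}$ on the right. Iksanov and
M\"ohle \cite{IM} studied the chains for which
\begin{equation}\label{basic2}
   \mmp\{I_n=k\}\ =\ \mmp\{\xi=k\,|\,\xi<n\},\qquad 1\leq k<n,
\end{equation}
where $\xi$ is a non-degenerate $\mn$-valued random variable with
$p_k:=\mmp\{\xi=k\}$ and $p_1>0$. Then $X_n$ counts the jumps of a random
walk with a barrier and, for suitable $\xi$, the collisions in a
$\beta(a,1)$-coalescent with $0<a<2$.

Our purpose is a short proof of the central result of \cite{IM},
Theorem~\ref{smallerone} below. That proof occupies Sections~\ref{comp}
and~\ref{main}, which are independent of the later ones. We also derive the
three companion theorems, and we number all four as in the arXiv version of
\cite{IM}. Put
$$
   q_n\ :=\ \mmp\{\xi\geq n\},\qquad \ell(x)\ :=\ \me\min(\xi,x),\qquad
   m\ :=\ \me\xi,
$$
so that $\ell(n)=q_1+\cdots+q_n$. The letter $L$ stands for a function slowly
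varying at infinity, and $f\sim g$ means $f(n)/g(n)\to1$. We write $\dod$ or
$\Rightarrow$ for convergence in law and $\tp$ for convergence in
probability. The first result is the weak law.

\begin{thm}\label{weaklaw}
   If $\ell$ is slowly varying, then $\me X_n\sim n/\ell(n)$ and
   $X_n/\me X_n\tp 1$. In particular, if $m<\infty$, then $\me X_n\sim n/m$,
   and $X_n/a_n\tp1$ holds only for $a_n\sim n/m$.
\end{thm}

Fix $C>0$. Let $\mu_2$ be the centered normal law with variance $C$, and let
$\mu_\alpha$, $1\leq\alpha<2$, be the stable law with characteristic function
\begin{align*}
   &\exp\{-C\Gamma(1-\alpha)|t|^\alpha
   (\cos(\pi\alpha/2)+i\sin(\pi\alpha/2)\,{\rm sgn}\,t)\}, && 1<\alpha<2,\\
   &\exp\{-C\pi|t|/2+iCt\log|t|\}, && \alpha=1.
\end{align*}

\begin{thm}\label{finite}
   Let $m<\infty$ and $\sigma^2:={\rm Var}\,\xi$. The following are
   equivalent.
   \begin{enumerate}
   \item[(i)] For some $a_n>0$ and $b_n\in\mr$, $(X_n-b_n)/a_n$ converges in
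      law to a proper, non-degenerate limit.
   \item[(ii)] Either $\sigma^2<\infty$, or $\sigma^2=\infty$ and
      $\sum_{k\leq n}k^2p_k\sim n^{2-\alpha}L(n)$ for some $\alpha\in[1,2]$
      and some $L$.
   \end{enumerate}
   If $\sigma^2<\infty$, put $\alpha:=2$ and $c_n:=(\sigma^2n/C)^{1/2}$.
   Otherwise choose $c_n\to\infty$ such that $nL(c_n)/c_n^\alpha$ tends to $C$
   if $\alpha=2$, and to $\alpha C/(2-\alpha)$ if $\alpha<2$. Under (ii),
   $$
      \frac{X_n-b_n}{m^{-(\alpha+1)/\alpha}c_n}\ \Rightarrow\ \mu_\alpha,
   $$
   where $b_n:=n/m$ if $\alpha>1$, and $b_n$ is as in Theorem~\ref{equalone}
   if $\alpha=1$.
\end{thm}

\begin{rem}\label{rem1}
   In \cite{IM} the centering $n/m$ is asserted for $\alpha=1$ as well. We
   show at the end of Section~\ref{secfinite} that it fails in that case.
\end{rem}

The main theorem concerns heavier tails, for which the barrier changes the
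limit law.

\begin{thm}\label{smallerone}
   Let $q_n\sim n^{-\alpha}L(n)$ for some $\alpha\in(0,1)$. Then
   $$
      \frac{L(n)}{n^\alpha}\,X_n\ \dod\ A\ :=\ \int_0^\infty e^{-U_t}\,dt,
   $$
   where $\{U_t:t\geq0\}$ is a driftless subordinator with L\'evy measure
   $$
      \nu(dy)\ =\ \frac{e^{-y/\alpha}}{(1-e^{-y/\alpha})^{\alpha+1}}\,dy,
      \qquad y>0.
   $$
   The moments of every order $k\in\mn$ converge too.
\end{thm}

In the boundary case the mean may be finite or infinite. Let $\gamma$ denote
Euler's constant.

\begin{thm}\label{equalone}
   Let $q_n\sim L(n)/n$. Choose $c_k\to\infty$ with $kL(c_k)/c_k\to C$, and
   put $d_k:=k\ell(c_k)-C\gamma c_k$. There are integers $b_n\to\infty$ with
   \begin{equation}\label{center}
      d_{b_n}\ =\ n+o(c_{b_n}).
   \end{equation}
   For any such integers and $a_n:=b_nc_{b_n}/n$, we have
   $(X_n-b_n)/a_n\Rightarrow\mu_1$.
\end{thm}

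\begin{rem}
   In \cite{IM}, where $m=\infty$ and $C=1$, the centering is allowed to be
   any asymptotic inverse of $k\mapsto k\ell(c_k)$. This cannot suffice. Since
   $a_n=o(b_n)$, the sequence $b_n+a_n$ is such an inverse whenever $b_n$ is,
   and it shifts the limit by $1$. Condition (\ref{center}) selects the
   inverses that give $\mu_1$. For $p_k=1/(k(k+1))$ and $c_k=k$ we have
   $d_k=k\log k+O(1)$, and (\ref{center}) is satisfied by the integer part of
   $n/\log n+n\log\log n/(\log n)^2$. This is the known centering for the
   Bolthausen--Sznitman coalescent \cite{IM07}.
\end{rem}

The proofs of Theorem~\ref{smallerone} known to us follow one of two routes.
The first goes through the first passage time $N_n$ of the unrestricted
random walk. Both proofs in \cite{IM} begin by finding the moments of $N_n$,
by an induction on Laplace transforms and a Tauberian theorem. One of them
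then compares $\me X_n^k$ with $\me N_n^k$. The other adds a joint limit
theorem for $N_n$ and the undershoot, and solves a perpetuity equation. The
second route is through a functional limit theorem for the chain. Haas and
Miermont \cite{HM} use tightness, a martingale problem and the Lamperti time
change. Bertoin and Kortchemski \cite{BK} use convergence of generators and
Foster--Lyapunov bounds. These two papers prove much more than
Theorem~\ref{smallerone}, but each needs a further argument for the absorption
time, which is not a continuous functional of the path. For finite mean, see
also \cite{CY,AM}.

The closest predecessor of our argument is the analytic proof in \cite{IM}.
Like that proof, we use moments and a comparison principle for linear
recursions. The principle is not new. It is taken in \cite{IM} from Gnedin
\cite{Gne}, and Marynych \cite{Mar} combined it with trial solutions to obtain
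moment asymptotics and weak laws. The simplification lies in what we compare
$\me X_n^k$ with, namely the explicit sequence
$$
   g(n)\ =\ \alpha k\sum_{j=1}^n\frac{1}{j\,q_j^{k}}.
$$
The expected decrease of $g$ in one step of the chain is essentially a Riemann
sum for the Laplace exponent of $U$ at $k$. The random walk, and all the
analysis of $N_n$, can therefore be omitted.

Section~\ref{comp} contains the comparison principle, and Sections~\ref{main}
and~\ref{secweak} apply it to Theorems~\ref{smallerone} and~\ref{weaklaw}.
Section~\ref{coupl} shows that the weak law already carries fluctuation
results from the random walk over to $X_n$. This gives
Theorems~\ref{equalone} and~\ref{finite} in Sections~\ref{secone}
and~\ref{secfinite}. In Section~\ref{general} we drop
assumption~(\ref{basic2}).

We use three textbook facts about a positive sequence $s_n$ that is regularly
varying with index $\rho$ \cite[Section 1.5]{BGT}.
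\begin{enumerate}
\item[(R1)] $s_{\lceil nx\rceil}/s_n\to x^\rho$ locally uniformly in $x>0$.
\item[(R2)] For each $\delta>0$ there is $K$ such that
   $s_j/s_n\leq K(j/n)^{\rho-\delta}$ for all $1\leq j\leq n$ (Potter).
\item[(R3)] If $\rho>-1$, then $s_1+\cdots+s_n\sim ns_n/(\rho+1)$ (Karamata).
\end{enumerate}

\section{A comparison principle}\label{comp}

This section uses only (\ref{basic}). For $f:\mn\to\mr$ define
$$
   \Delta f(n)\ :=\ f(n)-\me f(n-I_n),\qquad n\geq2.
$$

\begin{lemma}\label{stolz}
   If $g(n)\to\infty$, $\Delta g(n)>0$ for large $n$, and
   $\Delta f\sim\Delta g$, then $f\sim g$.
\end{lemma}
\begin{proof}
   If $\Delta u(n)\leq0$ for all large $n$, then $u(n)\leq\max_{j<n}u(j)$ for
   these $n$, so $u$ is bounded above. For each $\epsilon>0$ this applies to
   $u=f-(1+\epsilon)g$ and to $u=(1-\epsilon)g-f$. Divide by $g$.
\end{proof}

\begin{assertion}\label{crit}
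   Let $0<w(n)\to\infty$. Suppose that for each $k\in\mn$ there are a number
   $\phi_k>0$ and a sequence $g_k$ with
   \begin{equation}\label{test}
      g_k\ \sim\ w^k\qquad\text{and}\qquad
      \Delta g_k\ \sim\ \phi_k\,w^{k-1}.
   \end{equation}
   Then $\me X_n^k\sim r_k\,w(n)^k$ for all $k\in\mn$, where
   $r_k:=k!/(\phi_1\cdots\phi_k)$.
\end{assertion}
\begin{proof}
   Put $f_k(n):=\me X_n^k$, $f_0:=1$ and $r_0:=1$. Let $k\geq1$ and assume
   $f_j\sim r_jw^j$ for $0\leq j<k$. By (\ref{basic}) and the binomial
   formula,
   $$
      \Delta f_k(n)\ =\ \me\big(X_n^k-(X_n-1)^k\big)
      \ \sim\ k\,r_{k-1}w(n)^{k-1}\ \sim\ r_k\,\Delta g_k(n).
   $$
   Lemma~\ref{stolz} gives $f_k\sim r_kg_k\sim r_kw^k$.
\end{proof}

\section{Proof of Theorem \ref{smallerone}}\label{main}

For any sequence of partial sums $g(n)=h_1+\cdots+h_n$ we have
$g(n)-g(n-I_n)=\sum_{i\leq I_n}h_{n+1-i}$. By (\ref{basic2}),
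$\mmp\{I_n\geq i\}=(q_i-q_n)/(1-q_n)$ for $1\leq i\leq n$. Hence
\begin{equation}\label{key}
   (1-q_n)\,\Delta g(n)\ =\ \sum_{i=1}^nq_i\,h_{n+1-i}\ -\ q_n\,g(n).
\end{equation}

Fix $k\in\mn$ and take
$$
   w(n)\ :=\ 1/q_n,\qquad \beta\ :=\ \alpha k,\qquad
   h_n\ :=\ \beta\,w(n)^k/n.
$$
The sequence $h$ is regularly varying with index $\beta-1$, so $g\sim w^k$ by
(R3). Moreover,
$$
   \frac{1}{nq_nh_n}\sum_{i=1}^nq_i\,h_{n+1-i}
   \ =\ \int_0^1\frac{q_{\lceil nx\rceil}}{q_n}\,
        \frac{h_{\lceil n(1-x)\rceil}}{h_n}\,dx
   \ \to\ \int_0^1x^{-\alpha}(1-x)^{\beta-1}\,dx
$$
by dominated convergence. Indeed, by (R2) the integrand is at most a constant
times $x^{-\alpha-\delta}\max\{1,(1-x)^{\beta-1-\delta}\}$, which is
integrable for $\delta<\min(1-\alpha,\beta)$. Since
$nq_nh_n=\beta w(n)^{k-1}$, $q_ng(n)\sim w(n)^{k-1}$ and $q_n\to0$, identity
(\ref{key}) shows that (\ref{test}) holds with $g_k=g$ and
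$$
   \phi_k\ =\ \int_0^1\beta(1-x)^{\beta-1}(x^{-\alpha}-1)\,dx\ >\ 0.
$$
By Proposition~\ref{crit}, $\me(q_nX_n)^k\to k!/(\phi_1\cdots\phi_k)$ for
every $k\in\mn$.

It remains to recognize these limits as the moments of $A$. We have
$\nu((y,\infty))=(1-e^{-y/\alpha})^{-\alpha}-1$. The substitution
$x=1-e^{-y/\alpha}$ therefore gives
$$
   \phi_k\ =\ \int_0^\infty ke^{-ky}\,\nu((y,\infty))\,dy
   \ =\ \int_0^\infty(1-e^{-ky})\,\nu(dy),
$$
that is, $\me e^{-kU_t}=e^{-t\phi_k}$. The next computation is classical
\cite{Urb,CPY}. With $t_0:=0$, write
$U_{t_1}+\cdots+U_{t_k}=\sum_{j=1}^k(k+1-j)(U_{t_j}-U_{t_{j-1}})$. As the
increments are independent and stationary,
$$
   \me A^k\ =\ k!\int_{0<t_1<\cdots<t_k}\prod_{j=1}^k
   e^{-(t_j-t_{j-1})\phi_{k+1-j}}\,dt_1\cdots dt_k
   \ =\ \frac{k!}{\phi_1\cdots\phi_k}.
$$
Because $\phi_k\geq\phi_1$, we get $\me e^{sA}<\infty$ for $s<\phi_1$. Thus the
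law of $A$ is determined by its moments, and the method of moments yields
$q_nX_n\dod A$. \qed

\section{Proof of Theorem \ref{weaklaw}}\label{secweak}

Since $q$ is non-increasing and $\ell$ is slowly varying,
\begin{equation}\label{small}
   nq_n\ \leq\ 2\big(\ell(n)-\ell(\lfloor n/2\rfloor)\big)\ =\ o(\ell(n)).
\end{equation}
Fix $k\in\mn$ and use (\ref{key}) with $w(n):=n/\ell(n)$ and
$h_n:=kw(n)^k/n$. Again $g\sim w^k$ by (R3). The terms of (\ref{key}) with
$i>n/2$ add up to at most $q_{\lceil n/2\rceil}g(n)$, which also bounds
$q_ng(n)$. By (\ref{small}) this bound is $o(w(n)^{k-1})$.

For $i\leq n/2$, (R1) gives $h_{n+1-i}/h_n=(1-i/n)^{k-1}+o(1)$ uniformly in
$i$. The weights $q_i/\ell(n)$, $i\leq n$, add up to $1$, and for each
$\epsilon\in(0,1/2)$ the total weight of the indices $i\leq\epsilon n$ tends to
$1$. Hence
$$
   \Delta g(n)\ \sim\ \ell(n)h_n\ =\ k\,w(n)^{k-1}.
$$
Proposition~\ref{crit} applies with $\phi_k=k$ and gives
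$\me X_n^k\sim w(n)^k$. The cases $k=1,2$ and Chebyshev's inequality prove the
weak law. If $m<\infty$, then $\ell(n)\to m$, and the remaining assertions
follow. \qed

\section{A coupling}\label{coupl}

Let $\xi_1,\xi_2,\ldots$ be independent copies of $\xi$, and put $S_0:=0$ and
$S_k:=\xi_1+\cdots+\xi_k$. As in \cite{IM07,IM}, we build the chain by
rejection. Start from $n$ and read the $\xi_i$ in order, subtracting each one
that is smaller than the current state and discarding the others. The accepted
decrements obey (\ref{basic2}), so we may take $X_n$ to be their number.
On $\{S_k<n\}$ none of the first $k$ is discarded. On this event, given
$\xi_1,\ldots,\xi_k$, the variable $X_n-k$ is thus the absorption time from
the state $n-S_k$.

We choose $k$ shortly before the walk can reach the barrier, and estimate the
remaining time by Theorem~\ref{weaklaw}. Below, $o_P(1)$ denotes a sequence
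tending to $0$ in probability.

\begin{lemma}\label{transfer}
   Let $\ell$ be slowly varying. Let $v_n\to\infty$ and
   $a_n\sim v_n/\ell(v_n)$, and let $b_n$ be integers with
   $b_n/a_n\to\infty$. If $T_n:=(n-S_{b_n})/v_n$ converges in law, then
   $(X_n-b_n)/a_n$ has the same limit.
\end{lemma}
\begin{proof}
   Note that $a_n\to\infty$. Fix $K>2$ and put $j:=\lceil Ka_n\rceil$ and
   $k:=b_n-j$, which is positive for large $n$. By (\ref{small}),
   $y\,\mmp\{\xi>y\}=o(\ell(y))$. Hence $j\,\mmp\{\xi>v_n\}\to0$ and
   $$
      j\,\me\min(\xi,v_n)\sim Kv_n,\qquad
      j\,\me\min(\xi,v_n)^2=2j\int_0^{v_n}y\,\mmp\{\xi>y\}\,dy=o(v_n^2).
   $$
   Truncation at $v_n$ and Chebyshev's inequality give $S_j/v_n\tp K$. Since
   $S_{b_n}-S_k\od S_j$,
   $$
      H_n\ :=\ (n-S_k)/v_n\ =\ T_n+K+o_P(1).
   $$
   By Theorem~\ref{weaklaw} and (R1), for each $\eta>0$,
   $$
      \max_{v_n\leq i\leq2Kv_n}\mmp\{|X_i/a_n-i/v_n|>\eta\}\ \to\ 0.
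   $$
   Conditioning on $\xi_1,\ldots,\xi_k$, we find that
   $(X_n-k)/a_n=H_n+o_P(1)$ on the event $\{1\leq H_n\leq2K\}$. On that event,
   therefore, $(X_n-b_n)/a_n=T_n+o_P(1)$. Its complement has probability at
   most $\mmp\{|T_n|>K-2\}+o(1)$. Now let $K\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{equalone}}\label{secone}

The sequence $c_k$ is regularly varying with index $1$. The classical limit
theorem for sums \cite[Section XVII.5]{Fel} states that
$(k\ell(c_k)-S_k)/c_k$ converges to the law whose characteristic function has
logarithm
$$
   C\int_0^\infty\big(e^{-itx}-1+it\min(x,1)\big)\frac{dx}{x^2}
   \ =\ C\big(-\pi|t|/2+it\log|t|+i\gamma t\big).
$$
Equivalently,
\begin{equation}\label{cauchy}
   (d_k-S_k)/c_k\ \Rightarrow\ \mu_1.
\end{equation}
The function $\ell$ is slowly varying and $L=o(\ell)$
\cite[Proposition 1.5.9a]{BGT}. Hence $c_k=o(k\ell(c_k))$ and
$d_k\sim k\ell(c_k)\to\infty$. Comparing (\ref{cauchy}) at $k-1$ and at $k$
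shows that $d_k-d_{k-1}=o(c_k)$. So $b_n:=\min\{k:d_k\geq n\}$ satisfies
(\ref{center}).

Now let $b_n\to\infty$ be any integers satisfying (\ref{center}), and put
$v_n:=c_{b_n}$. Then $n\sim b_n\ell(v_n)$, so that $a_n\sim v_n/\ell(v_n)$ and
$b_n/a_n=n/v_n\to\infty$. By (\ref{center}) and (\ref{cauchy}),
$(n-S_{b_n})/v_n\Rightarrow\mu_1$. Apply Lemma~\ref{transfer}. \qed

\section{Proof of Theorem \ref{finite}}\label{secfinite}

We use the classical description of domains of attraction
\cite[Section XVII.5]{Fel}. For $m<\infty$, condition (ii) holds if and only
if $S_k$, suitably centered and scaled, has a non-degenerate limit law. In
that case $c_k$ is regularly varying with index $1/\alpha$. If $\alpha>1$, then
$(km-S_k)/c_k\Rightarrow\mu_\alpha$. If $\alpha=1$, then $q_n\sim L(n)/n$.

Assume (ii). For $\alpha>1$, apply Lemma~\ref{transfer} with
$b_n=\lfloor n/m\rfloor$ and $v_n=c_{b_n}\sim m^{-1/\alpha}c_n$. For
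$\alpha=1$, apply Theorem~\ref{equalone}, in which now $b_n\sim n/m$ and
$a_n\sim m^{-2}c_n$. This proves (i) and the stated limits.

Conversely, assume that $(X_n-b_n)/a_n\dod W$ with $W$ non-degenerate. As in
\cite{IM}, we compare $X_n$ with $N_n:=\min\{k:S_k\geq n\}$. Put
$Y_n:=n-S_{N_n-1}$. The coupling gives $0\leq X_n-(N_n-1)\leq Y_n$. Also
$$
   \mmp\{Y_n=j\}\ =\ q_j\,\mmp\{S_k=n-j\text{ for some }k\}\ \leq\ q_j,
$$
and $\sum_jq_j=m<\infty$. So $Y_n$ and $X_n-N_n$ are tight. Next,
$$
   \mmp\{N_n=k+1\}\ =\ \sum_{j}q_j\,\mmp\{S_k=n-j\}
   \ \leq\ m\sup_x\mmp\{S_k=x\},
$$
and the supremum tends to $0$ as $k\to\infty$ because $\xi$ is non-degenerate.
Since $N_n\to\infty$, it follows that $\sup_k\mmp\{N_n=k\}\to0$. Thus no
subsequence of $X_n-b_n$ is tight, which forces $a_n\to\infty$. We may
therefore take the $b_n$ to be integers, and we have $(N_n-b_n)/a_n\dod W$.
As $N_n/n\to1/m$ almost surely and $W$ is non-degenerate, $a_n=o(n)$ and
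$b_n\sim n/m$.

By the strong law of large numbers, for every $K>0$,
$$
   a_n^{-1}\max_{|j|\leq Ka_n}|S_{b_n+j}-S_{b_n}-jm|\ \tp\ 0.
$$
Taking $j=N_n-1-b_n$ gives $(S_{b_n}-n)/a_n\dod-mW$. The limit is infinitely
divisible, so its characteristic function has no zeros. With
$\chi(t):=\me e^{it\xi}$ and continuous logarithms vanishing at $t=0$, we get
$$
   b_n\log\chi(t/a_n)-itn/a_n\ \to\ \log\me e^{-itmW},\qquad t\in\mr.
$$
For $k\in\mn$ take $n=\lfloor mk\rfloor$, and multiply this relation by
$k/b_n$, which tends to $1$. The result is $(S_k-kn/b_n)/a_n\dod-mW$ as
$k\to\infty$ through all integers. Hence (ii) holds. \qed

\medskip
To justify Remark~\ref{rem1}, let $\alpha=1$ and $v_n:=c_{b_n}$. By
(\ref{center}),
$$
   \frac{mb_n-n}{v_n}\ =\ \frac{b_n(m-\ell(v_n))}{v_n}+O(1)
   \ =\ (C+o(1))\,\frac{m-\ell(v_n)}{L(v_n)}+O(1).
$$
This tends to infinity by \cite[Proposition 1.5.9b]{BGT}. Consequently
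$(X_n-n/m)/c_n\tp+\infty$.

\section{Possible generalizations}\label{general}

The choice of $g$ in Section~\ref{main} is not tied to (\ref{basic2}). It also
gives the following result, which for strictly decreasing chains contains the
convergence of integer moments in Theorem~2 of Haas and Miermont \cite{HM}.

\begin{assertion}
   Assume only (\ref{basic}). Let $w>0$ be regularly varying with index
   $\rho>0$, and suppose that for every $\lambda>0$
   $$
      w(n)\,\me\big(1-(1-I_n/n)^\lambda\big)\ \to\
      \Psi(\lambda)\in(0,\infty).
   $$
   Then $\me X_n^k\sim k!\,w(n)^k/(\Psi(\rho)\Psi(2\rho)\cdots\Psi(k\rho))$
   for all $k\in\mn$.
\end{assertion}
\begin{proof}
   Put $\beta:=k\rho$ and $g(n):=\beta\sum_{j\leq n}w(j)^k/j$. By (R3),
   $g\sim w^k$ and $g(n)/g(n-1)=1+(\beta+o(1))/n$. For $0<\epsilon<\beta$,
   the sequence $g(n)/n^{\beta-\epsilon}$ therefore eventually increases to
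   $\infty$, and $g(n)/n^{\beta+\epsilon}$ eventually decreases to $0$. So for
   large $n$,
   $$
      (j/n)^{\beta+\epsilon}\ \leq\ g(j)/g(n)\ \leq\ (j/n)^{\beta-\epsilon},
      \qquad 1\leq j\leq n.
   $$
   Taking $j=n-I_n$ shows that all limit points of $w(n)\Delta g(n)/g(n)$ lie
   between $\Psi(\beta-\epsilon)$ and $\Psi(\beta+\epsilon)$. The function
   $\Psi$ is concave and hence continuous, so (\ref{test}) holds with
   $\phi_k=\Psi(k\rho)$. Apply Proposition~\ref{crit}.
\end{proof}

Our argument concerns the absorption time alone. It does not give the joint
convergence with the rescaled path that is proved in \cite{HM,BK}.

\end{document}
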